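\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hardy inequality on $C^1$ domains]{$L^p$ Hardy inequality on $C^1$ and Reifenberg flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49R05, 35B09, 35J92, 26D10.}
\keywords{Hardy inequality, minimizers, spectral gap, Reifenberg flat domains.}

\begin{abstract}
We study the $L^p$ Hardy inequality with the distance to the boundary, and its power-weighted versions, on bounded and exterior domains. For boundaries of class $C^{1,\gamma}$, the best constant is known to be attained exactly when it is smaller than the Hardy constant at infinity. We prove this equivalence for all domains of class $C^1$, which answers a question of Das, Pinchover and Devyver, and more generally for vanishing Reifenberg flat domains. We also determine the boundary decay exponent of the minimizers. Two examples show that the equivalence fails for Lipschitz domains, and that the tight decay estimates of the $C^{1,\gamma}$ theory fail for $C^1$ domains.
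\end{abstract}
\maketitle

\section{Introduction}

Throughout, $1<p<\infty$, $a\in\R$, $n\ge2$, and $\delta(x)$ is the distance from $x$ to the boundary of a domain $\Omega\subsetneq\R^n$. We consider the inequality
\begin{equation}\label{hardy}
\E(u):=\int_\Omega\frac{|\nabla u|^p}{\delta^{a}}\dx\ \ge\ \lambda\int_\Omega\frac{|u|^p}{\delta^{a+p}}\dx=:\lambda\|u\|^p\qquad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
For $a=0$ this is the usual \emph{$L^p$ Hardy inequality}. The largest admissible $\lambda$ is the \emph{Hardy constant} $H(\Omega)$. With
\[
\kappa=\frac{a+p-1}{p},\qquad \kappa_*=\frac{a+p-n}{p},
\]
Hardy's one-dimensional inequality gives $H=|\kappa|^p$ for a half-space and $H=|\kappa_*|^p$ for $\R^n\setminus\{0\}$. If $a=0$, the first of these numbers is $c_p=((p-1)/p)^p$.

Suppose that $\partial\Omega$ is compact, so that $\Omega$ is a bounded or an exterior domain. Then
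\begin{equation}\label{ray}
H(\Omega)=\inf_{0\ne u\in\widetilde W^{1,p}(\Omega)}\frac{\E(u)}{\|u\|^p},
\end{equation}
where $\widetilde W^{1,p}(\Omega)$ consists of the $u\in W^{1,p}_{\rm loc}(\Omega)$ with $\E(u)+\|u\|^p<\infty$. A non-negative minimizer is a weak solution of
\begin{equation}\label{eq}
-\Delta_{a,p}u:=-\Div\big(\delta^{-a}|\nabla u|^{p-2}\nabla u\big)=\lambda\,\delta^{-a-p}u^{p-1}
\end{equation}
with $\lambda=H(\Omega)$. The \emph{Hardy constant at infinity} is
\[
\lambda_\infty(\Omega)=\sup_{\mathcal K\subset\Omega\text{ compact}}\ \inf_{0\ne u\in C_c^\infty(\Omega\setminus \mathcal K)}\frac{\E(u)}{\|u\|^p}\ \ge\ H(\Omega).
\]
Our subject is the \emph{gap phenomenon}, that is, the equivalence
\begin{equation}\label{gap}
\text{the infimum in \eqref{ray} is attained}\quad\Longleftrightarrow\quad H(\Omega)<\lambda_\infty(\Omega).
\end{equation}

For $a=0$ and bounded $C^2$ domains, \eqref{gap} is due to Marcus, Mizel and Pinchover \cite{MMP} and to Marcus and Shafrir \cite{MS}. Chabrowski and Willem \cite{CW} proved the existence part for exterior $C^2$ domains. Lamberti and Pinchover \cite{LP} established \eqref{gap} for bounded and exterior domains of class $C^{1,\gamma}$, $0<\gamma\le1$, and showed that positive minimizers are comparable to a power $\delta^\alpha$ near $\partial\Omega$. Das, Pinchover and Devyver \cite{DPD} extended these results to all $a\in\R$. The first open problem in \cite{DPD} asks whether \eqref{gap} holds for domains with compact $C^1$ boundary. The existence part is known to require less regularity (see \cite{T} and the review \cite{B}). For the full equivalence, $C^{1,\gamma}$ has, as far as we know, remained the weakest assumption; see \cite{DR} for a recent use of it. The proofs in \cite{LP,DPD} rest on the Hopf lemma, which is false in $C^1$ domains.

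We answer this question affirmatively. For all $p$, $n$ and $a$, we prove that \eqref{gap} holds for every domain with compact $C^1$ boundary, and in fact for every vanishing Reifenberg flat domain (Theorems~\ref{exist} and \ref{main}). The boundary of such a domain need not be locally a graph and may have infinite area. In particular, for $a=0$ and a bounded $C^1$ domain, a minimizer exists if and only if $H(\Omega)<c_p$. The non-existence part is the main point. It follows from a local result, Theorem~\ref{local}, which requires only a fixed amount of flatness near one boundary point.

We also show that minimizers behave like $\delta^{\alpha+o(1)}$ at the boundary. The term $o(1)$ cannot be dropped for $C^1$ domains (Proposition~\ref{exC1}), as was expected in \cite[Remark~5.3]{LP}. Moreover, \eqref{gap} is false for Lipschitz domains, even piecewise $C^1$ ones (Proposition~\ref{exLip}).

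Since pointwise comparison with powers of $\delta$ is lost, our non-existence proof works with averages. A positive solution of \eqref{eq} with $\lambda=|\kappa|^p$ produces a vector field $X$ whose divergence has a sign and is of size $|X-\nabla\delta|^2/\delta$. We compare the flux of $X$ with that of a geometric field $Z$ close to $\nabla\delta$. The field $Z$ is built so that $\delta\Div Z$ has no linear term, and an arbitrarily small quadratic term, in the local oscillation of $\nabla\delta$ (Lemma~\ref{field}). The eikonal equation shows that this oscillation is in turn controlled by $X-\nabla\delta$ (Lemma~\ref{rigid}). Thus $\Div Z$ can be absorbed by $\Div X$, and no Dini-type condition is needed.

Section~\ref{sec2} collects preliminary facts, and Section~\ref{sec3} contains the two geometric lemmas just mentioned. Existence is proved in Section~\ref{sec4} and non-existence in Section~\ref{sec5}. The examples are given in Section~\ref{sec6}.

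\section{Preliminaries}\label{sec2}

We write $\nu=\nabla\delta$ and $B_x=B(x,\delta(x)/2)$. If $\delta$ is differentiable at $y\in\Omega$ and $y'$ is the nearest boundary point, then $\nu(y)=(y-y')/\delta(y)$. In particular $|\nu|=1$ a.e. Divergences are taken in the sense of distributions. We use Reifenberg's condition in the following standard form.

\begin{defn}
A domain $\Omega$ is \emph{$(\varepsilon,r_0)$-flat near $x_0\in\partial\Omega$} if for all $\xi\in\partial\Omega\cap B(x_0,r_0)$ and $0<r\le r_0$ there is a unit vector $e$ such that
\begin{equation}\label{flat}
\{x\in B(\xi,r):(x-\xi)\cdot e>\varepsilon r\}\subset\Omega\cap B(\xi,r)\subset\{x:(x-\xi)\cdot e>-\varepsilon r\}.
\end{equation}
It is \emph{vanishing Reifenberg flat} if $\partial\Omega$ is nonempty and compact, and for every $\varepsilon>0$ there is $r_0>0$ such that $\Omega$ is $(\varepsilon,r_0)$-flat near each boundary point.
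\end{defn}

Bounded and exterior $C^1$ domains are vanishing Reifenberg flat. We always put $\omega=6\sqrt\varepsilon$ and assume $\omega\le1/2$.

\begin{lem}\label{osc}
Let $\Omega$ be $(\varepsilon,r_0)$-flat near $x_0$.
\begin{itemize}
\item[(i)] For each $x\in\Omega\cap B(x_0,r_0/4)$ there is a unit vector $e_x$ such that $|\nu-e_x|\le\omega$ at all points of $B_x$ where $\nu$ exists.
\item[(ii)] For $0<\rho\le r_0$ there is $c>0$ such that $\int_{\Omega\cap B(x_0,\rho)}\delta^{\sigma-1}\dx\ge c/\sigma$ for all $0<\sigma\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\xi$ be a boundary point nearest to $x$, and take $e$ from \eqref{flat} with $r=4\delta(x)$. Let $y\in B_x$ and $h=(y-\xi)\cdot e$. The point $y-(h+\varepsilon r)e$ lies in $B(\xi,r)\setminus\Omega$, so $\delta(y)\le h+\varepsilon r$. A boundary point $y'$ nearest to $y$ also lies in $B(\xi,r)\setminus\Omega$, so $(y-y')\cdot e\ge h-\varepsilon r\ge\delta(y)-2\varepsilon r$. Hence $\nu(y)\cdot e\ge1-16\varepsilon$, that is, $|\nu(y)-e|^2\le32\varepsilon$.

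(ii) Take $e$ from \eqref{flat} with $\xi=x_0$ and $r=\rho$. For $y\perp e$ with $|y|<\rho/2$, let $t_y$ be the largest $t\in[-3\rho/4,3\rho/4]$ such that $x_0+y+te\notin\Omega$. Then $t_y\le\rho/2$, and $\delta(x_0+y+te)\le t-t_y$ for $t_y<t<t_y+\rho/4$. Now integrate in $t$ and $y$.
\end{proof}

Equation \eqref{eq} can be written as $-\Delta_pu=\lambda\delta^{-p}u^{p-1}-a\delta^{-1}|\nabla u|^{p-2}\nabla u\cdot\nu$. When $B_x$ is rescaled to the unit ball, the coefficients are bounded in terms of $p,a,\lambda$. By the Harnack inequality \cite{Se} and the interior gradient estimate \cite{To}, a nontrivial non-negative solution in $B_x$ is therefore positive and of class $C^1$, and
\begin{equation}\label{grad}
|\nabla u(x)|\le C(n,p,a,\lambda)\,u(x)/\delta(x).
\end{equation}
The next lemma is the classical Riccati substitution.

\begin{lem}\label{riccati}
Let $k\ne0$ and let $u$ be a positive solution of \eqref{eq} with $\lambda=|k|^p$ in an open subset of $\Omega$. Set
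\[
z=\log\frac{u}{\delta^k},\quad Y=\frac{\delta\nabla u}{ku},\quad X=|Y|^{p-2}Y,\quad R=1+(p-1)|Y|^p-pX\cdot\nu .
\]
Then
\begin{equation}\label{divX}
\delta\Div X=-kR+p(\kappa-k)X\cdot\nu .
\end{equation}
Wherever \eqref{grad} holds we have, with $C=C(n,p,a,k)$, that $0\le R\le C$ and
\begin{equation}\label{taylor}
|X-\nu|^2+\delta^2|\nabla z|^2+\big|k(X\cdot\nu-1)-(p-1)\delta\nabla z\cdot\nu\big|\le CR .
\end{equation}
\end{lem}

\begin{proof}
We have $|k|^{p-2}kX=\delta^{p\kappa}u^{1-p}\,\delta^{-a}|\nabla u|^{p-2}\nabla u$. The product rule gives $\delta\Div X=p\kappa X\cdot\nu-(p-1)k|Y|^p-k$, which is \eqref{divX}.

Next, $R=|\nu|^p-|Y|^p-p|Y|^{p-2}Y\cdot(\nu-Y)$. By strict convexity, this continuous function of $Y$ is positive except at $Y=\nu$, where it vanishes and has a positive definite Hessian. Since $Y$ is bounded, $|Y-\nu|^2\le CR$. Now \eqref{taylor} follows from $\delta\nabla z=k(Y-\nu)$ and the Taylor expansion of $X$ at $Y=\nu$.
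\end{proof}

In the rest of this section $\partial\Omega$ is compact, with no regularity assumed. Put
\[
\zeta(t)=\min\{1,(t-1)_+\},\qquad\zeta_s=\zeta(\delta/s)\,\zeta(1/(s\delta)).
\]
Then $\zeta_s$ has compact support in $\Omega$, equals $1$ on $\mathcal K_s=\{2s\le\delta\le1/(2s)\}$, and satisfies $|\nabla\zeta_s|\le C/\delta$. Hence $\int|u\nabla\zeta_s|^p\delta^{-a}\dx\to0$ as $s\to0$ whenever $\|u\|<\infty$. It follows that $C_c^\infty(\Omega)$ is dense in $\widetilde W^{1,p}(\Omega)$, which justifies \eqref{ray}. The following concentration-compactness argument is standard, cf.\ \cite{MMP,T}.

\begin{lem}\label{cc}
If $H(\Omega)<\lambda_\infty(\Omega)$, then \eqref{ray} has a positive minimizer.
\end{lem}

\begin{proof}
Take a minimizing sequence $u_j\ge0$ with $\|u_j\|=1$. We may assume that $u_j\to u$ weakly in $\widetilde W^{1,p}(\Omega)$ and strongly in $L^p_{\rm loc}(\Omega)$. Fix $H(\Omega)<\lambda<\lambda_\infty(\Omega)$. For small $s$,
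\[
\lambda^{1/p}\|(1-\zeta_s)u_j\|\le\Big(\int_{\Omega\setminus\mathcal K_s}|\nabla u_j|^p\delta^{-a}\dx\Big)^{1/p}+\Big(\int_\Omega|u_j\nabla\zeta_s|^p\delta^{-a}\dx\Big)^{1/p}.
\]
Also $\lim_j\|(1-\zeta_s)u_j\|^p\ge1-\|u\|^p$. Let $j\to\infty$, using lower semicontinuity on $\mathcal K_s$, and then $s\to0$. We get
\[
H(\Omega)\ge\E(u)+\lambda(1-\|u\|^p)\ge H(\Omega)\|u\|^p+\lambda(1-\|u\|^p).
\]
So $\|u\|=1$ and $u$ is a minimizer. It is positive by the Harnack inequality.
\end{proof}

We also need a variant of the comparison principle \cite[Proposition~3.1]{MS}.

\begin{lem}\label{comp}
Let $U=\{x\in\Omega:\delta<s\}$. Let $v,w$ be positive $C^1$ functions on $\overline U\cap\Omega$ with $\delta|\nabla\log v|$ and $\delta|\nabla\log w|$ bounded, and with $\int_Uv^p\delta^{-a-p}\dx<\infty$. Suppose that $v<w$ on $\{\delta=s\}$ and that, for some $\lambda'<\lambda''$,
\[
-\Delta_{a,p}v\le\lambda'\delta^{-a-p}v^{p-1},\qquad-\Delta_{a,p}w\ge\lambda''\delta^{-a-p}w^{p-1}\qquad\text{in }U.
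\]
Then $v\le w$ in $U$.
\end{lem}

\begin{proof}
Let $\Phi=\zeta(\delta/t)(v^p-w^p)_+$. Test the two inequalities with $\Phi v^{1-p}$ and $\Phi w^{1-p}$ respectively, and subtract. We use Picone's inequality $|\nabla v|^p\ge|\nabla w|^{p-2}\nabla w\cdot\nabla(v^pw^{1-p})$, see \cite{AH}, and the same inequality with $v,w$ exchanged. This gives
\[
(\lambda''-\lambda')\int_U\Phi\,\delta^{-a-p}\dx\le C\int_{\{t<\delta<2t\}}v^p\delta^{-a-p}\dx .
\]
The right-hand side tends to $0$ as $t\to0$.
\end{proof}

\section{Construction of an almost divergence-free vector field}\label{sec3}

In this section $\Omega$ is $(\varepsilon,r_0)$-flat near $x_0$, and $x\in\Omega\cap B(x_0,r_0/4)$. Constants $C$ depend only on $n$. Constants $C_L$, and those implied by $O_L$, depend also on a parameter $L\ge1$. Pointwise statements refer to points where $\delta$ is differentiable.

Fix a radial function $0\le\eta\in C_c^\infty(B(0,1))$ with integral $1$, and let $\eta_r=r^{-n}\eta(\cdot/r)$. Put
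\[
M(x,r)=(\nu*\eta_r)(x),\qquad S(x,r)=D_xM(x,r).
\]
The matrix $S$ is a Hessian, hence symmetric. We measure the oscillation of $\nu$ by $b=\beta+m$, where
\[
\beta(x)^2=\fint_{B_x}\Big|\nu-\fint_{B_x}\nu\Big|^2,\qquad
m(x)=\sup_{0<r\le\delta(x)/8}\big(|\nu(x)-M|+r|\partial_rM|+r|\tr S|\big).
\]
Lemma~\ref{osc}(i) gives $b\le C\omega$, and $|M|\ge1/2$ for $r\le\delta(x)/8$. So we can define the locally Lipschitz unit vector fields
\[
N_\theta(x)=\frac{M(x,\theta\delta(x))}{|M(x,\theta\delta(x))|},\qquad\theta\in I_L:=[e^{-L}/8,1/8].
\]

\begin{lem}\label{point}
Let $\theta\in I_L$, $N=N_\theta$, $A=DN$ and $\dot N=\theta\partial_\theta N_\theta$. Then
\begin{gather}
|\nu-N|\le2m,\qquad|\dot N|\le2m,\qquad\delta|A|\le C_L\beta,\label{p1}\\
\delta AN=(\nu\cdot N)\dot N+O_L(\beta^2),\qquad\delta|\tr A|+\delta|A-A^T|\le C_L(m+\beta^2).\label{p2}
\end{gather}
\end{lem}

\begin{proof}
Let $r=\theta\delta(x)$. The kernels $\partial_j\eta_r$ and $\partial_r\eta_r$ have integral zero, so $r|S|+r|\partial_rM|\le C_L\beta$. Also $\fint_{B_x}|\nu-M(x,r)|^2\le C_L\beta^2$. Because $|\nu|=1$,
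\[
(SM)_j=\int M\cdot\nu(y)\,\partial_j\eta_r(x-y)\,\mathrm{d}y=-\frac12\int|\nu(y)-M|^2\,\partial_j\eta_r(x-y)\,\mathrm{d}y .
\]
Thus $\delta|SN|\le C_L\beta^2$. (This is a commutator estimate of the type used in \cite{CET}.) With $\Pi=I-N\otimes N$, the chain rule gives $\dot N=|M|^{-1}\Pi\,r\partial_rM$ and
\[
\delta A=\frac{\delta\,\Pi S}{|M|}+\dot N\otimes\nu=\frac{\delta S}{|M|}+\dot N\otimes\nu+O_L(\beta^2).
\]
Finally, $|N-M|=1-|M|\le|\nu-M|$. All the assertions follow.
\end{proof}

Let $E_k$ be the sum of the principal $k\times k$ minors of $A=DN$, with $E_k=0$ for $k>n$. Thus $E_1=\Div N$ and $2E_2=E_1^2-\tr A^2$. We use the Newton tensors $T_1=E_1I-A$ and $T_2=E_2I-T_1A$, cf.\ \cite{Re}. For any smooth map $N$, direct differentiation gives $\sum_j\partial_j(T_k)_{ji}=0$. Hence the fields $P_k=T_kN$ satisfy
\[
\Div P_k=\tr(T_kA)=(k+1)E_{k+1},\qquad k=1,2.
\]
By mollification this remains true for locally Lipschitz $N$. Since $|N|=1$, we have $A^TN=0$, and so $N\cdot P_k=E_k$. Therefore
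\begin{align}
\Div(\delta P_1)&=E_1+(\nu-N)\cdot P_1+2\delta E_2,\label{n1}\\
\Div(\delta^2P_2)&=2\delta E_2+2\delta(\nu-N)\cdot P_2+3\delta^2E_3.\label{n2}
\end{align}

\begin{lem}\label{field}
For each $L\ge1$ there are a bounded vector field $Z$ and a locally Lipschitz vector field $\bar N$ on $\Omega\cap B(x_0,r_0/4)$ such that $|\bar N|\le1$ and
\begin{gather}
\delta|\Div Z|\le\Big(\frac2L+C_L\omega\Big)b^2,\label{z1}\\
|Z-\nu|+\delta|\Div\bar N|\le C_Lb,\qquad Z\cdot\nu=1-\delta\Div\bar N+O_L(b^2).\label{z2}
\end{gather}
\end{lem}

\begin{proof}
For $N=N_\theta$ put $Z_\theta=N-\delta P_1+\delta^2P_2$. By \eqref{n1}, \eqref{n2} and the identity $1-\nu\cdot N=\frac12|\nu-N|^2$,
\[
\Div Z_\theta=\tfrac12|\nu-N|^2E_1+(\nu-N)\cdot AN+2\delta(\nu-N)\cdot P_2+3\delta^2E_3 .
\]
Lemma~\ref{point} then gives
\[
\delta\Div Z_\theta=(\nu-N)\cdot\dot N+O_L(b^3)=-\tfrac12\theta\,\partial_\theta|\nu-N_\theta|^2+O_L(b^3).
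\]
It also shows that the pair $Z_\theta,N_\theta$ satisfies \eqref{z2}. Define
\[
Z=\frac1L\int_{I_L}Z_\theta\frac{\mathrm{d}\theta}\theta,\qquad\bar N=\frac1L\int_{I_L}N_\theta\frac{\mathrm{d}\theta}\theta .
\]
These are averages, so \eqref{z2} is preserved. The quadratic term of $\delta\Div Z_\theta$ is an exact derivative in $\log\theta$, and $0\le|\nu-N_\theta|^2\le4m^2$. Hence $\delta|\Div Z|\le2m^2/L+C_Lb^3$, which implies \eqref{z1}.
\end{proof}

We turn to integral estimates. Let $0<\tau\le1/2$, and take $\rho>0$ with $4\rho\le\min\{r_0/4,e^{-1/\tau}\}$. Put $D=\Omega\cap B(x_0,4\rho)$. Fix $\chi\in C_c^\infty(B(x_0,\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $B(x_0,\rho/2)$. A \emph{weight} is a locally Lipschitz function $\psi$ on $(0,4\rho)$ such that
\[
0<\psi(s)\le\log(1/s),\qquad|s\psi'(s)|\le\tau\psi(s).
\]
We write
\[
[f]_\psi=\int_\Omega f\,\chi\,\psi(\delta)\,\frac{\mathrm{d}x}{\delta}.
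\]
The letter $K$ denotes finite constants that may depend on all the fixed data, including the domain, $\tau$, $\rho$, $\chi$ and the functions under consideration, but \emph{never on the weight}.

\begin{lem}\label{weights}
There is $c_n\in(0,1)$ such that the following statements hold when $\omega\le c_n\tau$.
\begin{itemize}
\item[(i)] The function $\delta^{\tau-1}$, and hence $\log^2(1/\delta)$, is integrable on $\Omega\cap B(x_0,2\rho)$.
\item[(ii)] Let $F$ be a vector field on $D$ with $|F|\le K\log(1/\delta)$ and $\Div F\in L^\infty_{\rm loc}(D)$. If $[\,|F|+\delta|\Div F|\,]_\psi<\infty$, then
\begin{equation}\label{ibp}
[\delta\Div F]_\psi=-\int_\Omega\chi\psi'(\delta)F\cdot\nu\dx-\int_\Omega\psi(\delta)F\cdot\nabla\chi\dx,
\end{equation}
and the last integral is bounded in absolute value by $K$.
\item[(iii)] Let $0\le f\in L^\infty(D)$, $t\in\{\frac14,\frac12\}$, and $f_t(x)=\fint_{B(x,t\delta(x))}f$. Then $[f_t]_\psi\le C[f]_\psi+K$ and $[f]_\psi\le C[f_t]_\psi+K$.
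\end{itemize}
\end{lem}

\begin{proof}
(i) Let $N=N_{1/8}$. For $c_n$ small, $N\cdot\nu\ge1/2$ and $\delta|\Div N|\le C\omega\le\tau/4$. Take $0\le\chi_1\in C_c^\infty(B(x_0,4\rho))$ equal to $1$ on $B(x_0,2\rho)$. Integrating $\Div\big(\chi_1(\delta^\tau-s^\tau)_+N\big)$ over $\Omega$, we find
\[
\frac\tau2\int_{\{\delta>s\}}\chi_1\delta^{\tau-1}\dx\le\frac\tau4\int_{\{\delta>s\}}\chi_1\delta^{\tau-1}\dx+\int|\nabla\chi_1|\dx .
\]
Absorb the first term on the right and let $s\to0$.

(ii) Test $\Div F$ with $\chi\psi(\delta)\zeta(\delta/s)$, and let $s\to0$ using dominated convergence and (i).

(iii) By Fubini's theorem, $[f_t]_\psi=\int f(y)k(y)\,\mathrm{d}y$, where
\[
k(y)=\int_{\{x:\,|x-y|<t\delta(x)\}}\frac{\chi(x)\psi(\delta(x))}{\delta(x)\,|B(x,t\delta(x))|}\dx .
\]
The set of integration contains $B(y,\delta(y)/5)$ and is contained in $B(y,\delta(y))$. On this set, the ratios $\delta(x)/\delta(y)$ and $\psi(\delta(x))/\psi(\delta(y))$ lie in $[\frac12,2]$, and $|\chi(x)-\chi(y)|\le K\delta(y)$. Hence
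\[
C^{-1}\chi\psi(\delta)/\delta-K\psi(\delta)\le k\le C\chi\psi(\delta)/\delta+K\psi(\delta).
\]
Since $k$ and $\chi$ vanish outside $B(x_0,2\rho)$, the claim follows from (i).
\end{proof}

The next lemma says that $\nu$ can be close to a field with small divergence only if its own oscillation is small.

\begin{lem}\label{rigid}
There is $\tau_n>0$ with the following property. Let $\tau\le\tau_n$ and $\omega\le c_n\tau$, and let $X$ be a vector field such that $X$ and $\delta\Div X$ are bounded on $D$. Then, for every weight with $[b^2]_\psi<\infty$,
\[
[b^2]_\psi\le C\big[\,|X-\nu|^2+\delta^2(\Div X)^2\big]_\psi+K .
\]
\end{lem}

\begin{proof}
We drop the index $\psi$, and put $f=|X-\nu|^2+\delta^2(\Div X)^2$.

\emph{Step 1.} We estimate $m$. Fix $x\in\Omega\cap B(x_0,\rho)$. On $B_x$ write $\delta=h+v$, with $h$ harmonic and $v\in W_0^{1,2}(B_x)$. Then
\[
\int_{B_x}|\nabla v|^2=\int_{B_x}\nu\cdot\nabla v=\int_{B_x}(\nu-X)\cdot\nabla v-\int_{B_x}v\Div X .
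\]
By the Poincar\'e inequality, $\int_{B_x}|\nabla v|^2\le C\int_{B_x}f$.

If $y\in B(x,\delta(x)/4)$ and $r\le\delta(y)/8$, then $B(y,r)\Subset B_x$. The mean value property gives $M(y,r)=\nabla h(y)+(\nabla v*\eta_r)(y)$. So $h$ contributes to none of the three terms defining $m(y)$. It follows that $m$ is bounded a.e.\ in $B(x,\delta(x)/4)$ by $C$ times the Hardy--Littlewood maximal function of $|\nabla v|1_{B_x}$. By the maximal theorem, $(m^2)_{1/4}(x)\le Cf_{1/2}(x)$. Lemma~\ref{weights}(iii) now yields $[m^2]\le C[f]+K$.

\emph{Step 2.} We estimate $\beta$. Let $N=N_{1/8}$ and $A=DN$. The Poincar\'e inequality for $N$ gives $\beta(x)^2\le C\fint_{B_x}(|\nu-N|^2+\delta^2|A|^2)$. Hence
\[
[\beta^2]\le C[m^2]+C[\delta^2|A|^2]+K .
\]
We have $|A|^2=E_1^2-2E_2+\frac12|A-A^T|^2$. By Lemma~\ref{point} and \eqref{n2},
\[
\delta^2|A|^2\le-\delta\Div(\delta^2P_2)+Cm^2+C\omega\beta^2 .
\]
The field $F=\delta^2P_2$ satisfies $|F|+\delta|\Div F|\le C\beta^2$. So \eqref{ibp} gives $|[\delta\Div F]|\le C\tau[\beta^2]+K$. Altogether,
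\[
[\beta^2]\le C[m^2]+C(\omega+\tau)[\beta^2]+K .
\]
For $\tau_n$ small the middle term is absorbed, and Step 1 completes the proof.
\end{proof}

\section{Upper bounds and existence of minimizers}\label{sec4}

For $\gamma\ge\kappa$ put $\lambda_\gamma=|\gamma|^{p-2}\gamma\,(p\kappa-(p-1)\gamma)$. This function decreases strictly from $|\kappa|^p$ to $-\infty$.

\begin{thm}\label{exist}
Let $\Omega$ be vanishing Reifenberg flat. Then $\lambda_\infty(\Omega)=|\kappa|^p$ if $\Omega$ is bounded, and $\lambda_\infty(\Omega)=\min\{|\kappa|^p,|\kappa_*|^p\}$ if $\Omega$ is an exterior domain.

If $H(\Omega)<\lambda_\infty(\Omega)$, then \eqref{ray} has a positive minimizer. Let $\alpha>\kappa$ be defined by $\lambda_\alpha=H(\Omega)$. Then every positive minimizer satisfies $u\le C_\epsilon\delta^{\alpha-\epsilon}$ near $\partial\Omega$, for each $\epsilon>0$.
\end{thm}

\begin{proof}
Let $N=N_{1/8}$. By Lemma~\ref{point},
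\[
\Div(\delta^{-p\kappa}N)=(-p\kappa+o(1))\,\delta^{-a-p}\qquad\text{uniformly as }\delta\to0 .
\]
Multiply by $|\varphi|^p$, where $\varphi\in C_c^\infty(\Omega)$ is supported in $\{\delta<s\}$. Integration by parts and H\"older's inequality give $(|\kappa|-o(1))\|\varphi\|\le\E(\varphi)^{1/p}$ as $s\to0$. In an exterior domain, $\Div(\delta^{-p\kappa}x/|x|)=(-p\kappa_*+o(1))\delta^{-a-p}$ as $|x|\to\infty$, and the same argument applies near infinity. This proves the lower bounds for $\lambda_\infty(\Omega)$.

For the upper bounds, fix $\xi\in\partial\Omega$. By \eqref{flat} there are rotations $Q_r$ such that, as $r\to0$, the points $\xi+rQ_ry$ lie in $\Omega$ and $\delta(\xi+rQ_ry)/r\to y_n$, locally uniformly in $\{y_n>0\}$. Transplanting test functions from the half-space gives $\lambda_\infty(\Omega)\le|\kappa|^p$. In an exterior domain, $\delta(ry)/r\to|y|$ as $r\to\infty$, and likewise $\lambda_\infty(\Omega)\le|\kappa_*|^p$.

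Now let $H(\Omega)<\lambda_\infty(\Omega)$. Lemma~\ref{cc} provides a positive minimizer. To estimate any such minimizer $u$, we construct barriers. By \cite[Chapter VI, Theorem 2]{St}, there is $d\in C^\infty(\Omega)$ with $c\delta\le d\le\delta/4$ and $|D^jd|\le C_j\delta^{1-j}$. Put $\tilde\delta(x)=(\delta*\eta_{d(x)})(x)$. By Lemma~\ref{osc}(i), $\delta$ differs on $B_x$ from the affine function $y\mapsto\delta(x)+e_x\cdot(y-x)$ by at most $\omega\delta(x)$. The mollification reproduces affine functions. Differentiating its kernel, we therefore get
\[
\tilde\delta/\delta\to1,\qquad\nabla\tilde\delta-\nu\to0,\qquad\delta D^2\tilde\delta\to0\qquad\text{uniformly as }\delta\to0 .
\]
A direct computation then gives, for $\gamma>\kappa$ with $\gamma\ne0$,
\begin{equation}\label{barrier}
-\Delta_{a,p}\tilde\delta^\gamma=(\lambda_\gamma+o(1))\,\delta^{-a-p}\,\tilde\delta^{\gamma(p-1)}\qquad\text{as }\delta\to0 .
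\end{equation}
If also $\gamma<\alpha$, then $\lambda_\gamma>H(\Omega)$. So Lemma~\ref{comp} applies to $v=u$ and $w=C\tilde\delta^\gamma$, with $s$ small and $C$ large.
\end{proof}

\section{Lower bounds and non-existence of minimizers}\label{sec5}

The following theorem is an averaged substitute for the pointwise bound $u\ge c\delta^\kappa$, proved for $C^{1,\gamma}$ domains and $a=0$ in \cite[Theorem~5.1]{LP}.

\begin{thm}\label{local}
Let $\kappa\ne0$. There is $\varepsilon=\varepsilon(n,p,a)>0$ with the following property. Let $\Omega$ be any domain that is $(\varepsilon,r_0)$-flat near a point $x_0\in\partial\Omega$. Let $u$ be a positive solution of \eqref{eq} with $\lambda=|\kappa|^p$ in $\Omega\cap B(x_0,r_0)$. Then, for all small $\rho>0$ and all $q>0$,
\begin{equation}\label{lower}
\liminf_{\sigma\to0^+}\ \sigma\int_{\Omega\cap B(x_0,\rho)}\Big(\frac u{\delta^\kappa}\Big)^q\delta^{\sigma-1}\dx>0 .
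\end{equation}
In particular, $\int_{\Omega\cap B(x_0,\rho)}u^p\delta^{-a-p}\dx=\infty$. Moreover, $\mathcal H^{n-1}(\partial\Omega\cap B(x_0,\rho/4))<\infty$.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec3}, and that of Lemma~\ref{riccati} with $k=\kappa$. Thus $\delta\Div X=-\kappa R$, and \eqref{taylor} holds in $D$. We shall choose $L$, then $\tau\le\tau_n$, then $\omega\le c_n\tau$, each depending only on $n,p,a$. The constants $C,C_0,C_1$ depend only on $n,p,a$, and not on $\tau$ or $\omega$.

\emph{Step 1. The basic inequality.} By Lemma~\ref{rigid} and \eqref{taylor},
\begin{equation}\label{bR}
[b^2]_\psi\le C_0[R]_\psi+K\qquad\text{whenever }[R+b^2]_\psi<\infty .
\end{equation}
We also claim that
\begin{equation}\label{zlog}
|z|\le C_1\log(1/\delta)+K\qquad\text{in }\Omega\cap B(x_0,\rho).
\end{equation}
Indeed, pass from $x$ to $x'=x+\frac14\delta(x)e_x$. Then $\delta(x')-\delta(x)\ge\frac12|x'-x|=\delta(x)/8$, and $|z(x')-z(x)|\le C$ by \eqref{taylor}. Repeat this until $\delta\ge\rho$. It takes at most $C\log(1/\delta(x))$ steps, of total length at most $5\rho/2$. The final point lies in a fixed compact subset of $D$, and \eqref{zlog} follows.

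Fix $L\ge1$ such that $3C_0(|\kappa|+(p-1)C_1)/L\le\kappa^2/2$. Take $Z$ and $\bar N$ from Lemma~\ref{field}, and set
\[
g=\delta\Div Z,\qquad W=X-Z,\qquad G=-\kappa\,\delta\Div W=\kappa^2R+\kappa g .
\]
For $\omega$ small we have $|g|\le3b^2/L$ and $\frac12\le Z\cdot\nu\le2$. Also $|W|^2\le C(R+b^2)$. By \eqref{bR} and the choice of $L$,
\begin{equation}\label{coercive}
[G]_\psi-(p-1)C_1[\,|g|\,]_\psi\ge\frac{\kappa^2}2[R]_\psi-K\qquad\text{whenever }[R+b^2]_\psi<\infty .
\end{equation}
If $[1]_\psi<\infty$, then \eqref{ibp} gives
\begin{equation}\label{flux}
[G]_\psi=\kappa\int_\Omega\chi\psi'(\delta)W\cdot\nu\dx+\kappa\int_\Omega\psi(\delta)W\cdot\nabla\chi\dx .
\end{equation}

\emph{Step 2. Finite energy and finite area.} Consider the nondecreasing weights $\psi(s)=\min\{1,js^\tau\}$, $j\in\mathbb N$. By Lemma~\ref{weights}(i), $[1]_\psi<\infty$. Put $J=\int_\Omega\chi\psi'(\delta)\dx$. Applying \eqref{ibp} to $Z$ and using \eqref{bR}, we get
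\[
J\le2[\,|g|\,]_\psi+K\le C[R]_\psi+K .
\]
By \eqref{coercive}, \eqref{flux} and the Cauchy--Schwarz inequality,
\[
\frac{\kappa^2}2[R]_\psi\le|\kappa|\,J^{1/2}\big(\tau[\,|W|^2]_\psi\big)^{1/2}+K\le C\sqrt\tau\,[R]_\psi+K .
\]
We now fix $\tau$ so that $C\sqrt\tau\le\kappa^2/4$, and then fix $\omega$. This gives $[R+b^2]_\psi\le K$, uniformly in $j$.

For $\sigma\ge0$ write $\langle f\rangle_\sigma=\int_\Omega f\chi\delta^{\sigma-1}\dx$. Letting $j\to\infty$, we obtain
\begin{equation}\label{energy}
\langle R+b^2\rangle_0<\infty .
\end{equation}
In particular, $\chi\Div Z$ is integrable. Let $\phi$ be any nondecreasing Lipschitz function on $(0,1)$ that vanishes near $0$ and satisfies $\phi\le1$. Testing $\Div Z$ with $\chi\phi(\delta)$ shows that $\int_\Omega\chi\phi'(\delta)\dx\le K$, with $K$ independent of $\phi$. Take $\phi(s)=(s^\sigma-t^\sigma)_+$ and let $t\to0$; then take $\phi(s)=\zeta(s/t)$. For $\sigma>0$ and small $t>0$ we get
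\begin{equation}\label{area}
\sigma\langle1\rangle_\sigma\le K,\qquad\big|\{x\in\Omega\cap B(x_0,\rho/2):t<\delta<2t\}\big|\le Kt .
\end{equation}
If $\xi\in\partial\Omega\cap B(x_0,\rho/4)$ and $e$ is given by \eqref{flat} with $r=4t$, the last set contains $B(\xi+\frac32te,t/4)$. So a $4t$-separated set of such points $\xi$ has at most $Kt^{1-n}$ elements. This proves the assertion about $\mathcal H^{n-1}$.

\emph{Step 3. The flux of $W$.} From now on $0<\sigma\le\tau$, and $O(1)$ denotes quantities bounded independently of $\sigma$. Identity \eqref{flux} with the weight $s^\sigma$ reads
\begin{equation}\label{mellin}
\langle G\rangle_\sigma=\kappa\sigma\langle W\cdot\nu\rangle_\sigma+\kappa\int_\Omega\delta^\sigma W\cdot\nabla\chi\dx .
\end{equation}
By \eqref{energy} and \eqref{area}, $\sigma|\langle W\cdot\nu\rangle_\sigma|\le\sigma\langle1\rangle_\sigma^{1/2}\langle|W|^2\rangle_0^{1/2}\le K\sqrt\sigma$. Letting $\sigma\to0$ gives $\langle G\rangle_0=\kappa\int_\Omega W\cdot\nabla\chi\dx$.

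Put $\psi_\sigma(s)=(1-s^\sigma)/\sigma$. Then
\begin{equation}\label{psis}
s^\sigma\log(1/s)\le\psi_\sigma(s)\le\log(1/s).
\end{equation}
Since $|s\psi_\sigma'|=s^\sigma$ and $4\rho\le e^{-1/\tau}$, the function $\psi_\sigma$ is a weight. It is bounded, so \eqref{coercive} applies to it by \eqref{energy}. Subtract \eqref{mellin} from its limit and divide by $\sigma$. By Lemma~\ref{weights}(i), the result is
\begin{equation}\label{first}
\kappa\langle W\cdot\nu\rangle_\sigma=-[G]_{\psi_\sigma}+O(1).
\end{equation}

\emph{Step 4. The mean of $z$.} By \eqref{taylor} and \eqref{z2}, $|\delta\nabla z\cdot(Z-\nu)|\le C(R+b^2)$ and
\begin{align*}
\kappa W\cdot\nu&=\kappa(X\cdot\nu-1)+\kappa(1-Z\cdot\nu)\\
&=(p-1)\,\delta\nabla z\cdot Z+\kappa\,\delta\Div\bar N+O(R+b^2).
\end{align*}
Moreover, $\delta\nabla z\cdot Z=\delta\Div(zZ)-zg$. By \eqref{zlog} and \eqref{area}, we may apply \eqref{ibp} with the weight $s^\sigma$ to $\bar N$ and to $zZ$. We find
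\[
\langle\delta\Div\bar N\rangle_\sigma=O(1),\qquad\langle\delta\Div(zZ)\rangle_\sigma=-\sigma\langle zZ\cdot\nu\rangle_\sigma+O(1).
\]
Together with \eqref{energy}, this gives
\begin{equation}\label{second}
\kappa\langle W\cdot\nu\rangle_\sigma=-(p-1)\sigma\langle zZ\cdot\nu\rangle_\sigma-(p-1)\langle zg\rangle_\sigma+O(1).
\end{equation}
By \eqref{zlog}, \eqref{energy} and \eqref{psis}, $|\langle zg\rangle_\sigma|\le C_1[\,|g|\,]_{\psi_\sigma}+K$. Comparing \eqref{first} with \eqref{second}, and using \eqref{coercive}, we conclude that
\[
(p-1)\sigma\langle zZ\cdot\nu\rangle_\sigma\ge[G]_{\psi_\sigma}-(p-1)C_1[\,|g|\,]_{\psi_\sigma}-K\ge-K .
\]
Thus $\int z\,\mathrm{d}\mu_\sigma\ge-K$ for the finite positive measure $\mathrm{d}\mu_\sigma=\sigma\chi\,(Z\cdot\nu)\,\delta^{\sigma-1}\dx$. By Lemma~\ref{osc}(ii), its mass is at least some $c>0$ independent of $\sigma$. Jensen's inequality gives $\int e^{qz}\,\mathrm{d}\mu_\sigma\ge c\,e^{-qK/c}$, which proves \eqref{lower}. Finally, $u^p\delta^{-a-p}=e^{pz}\delta^{-1}$, so \eqref{lower} with $q=p$ shows that this function is not integrable.
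\end{proof}

The behaviour at infinity does not involve the regularity of $\partial\Omega$, and is treated in \cite{LP,DPD}. For completeness we give a short proof of what we need.

\begin{lem}\label{infty}
Let $\Omega$ be an exterior domain and $\kappa_*\ne0$. Then every positive solution of \eqref{eq} in $\Omega$ with $\lambda=|\kappa_*|^p$ satisfies $\|u\|=\infty$.
\end{lem}

\begin{proof}
Use Lemma~\ref{riccati} with $k=\kappa_*$. Since $p(\kappa-k)=n-1$, we have $\Div(\delta^{1-n}X)=-k\delta^{-n}R$. Let $\hat x=x/|x|$, and let $\bar f(t)$ be the mean of $f$ over the sphere $\{|x|=e^t\}$. For large $t$, the function
\[
F(t)=k\fint_{|x|=e^t}\big((|x|/\delta)^{n-1}X\cdot\hat x-1\big)
\]
is bounded, and $F'\le-k^2\bar R/2$. Hence $\bar R$ is integrable at infinity.

Since $\delta=|x|+O(1)$ and $\nu=\hat x+O(1/|x|)$, estimate \eqref{taylor} gives, for a.e.\ $t$,
\[
F=O(\bar R^{1/2}+e^{-t}),\qquad F=(p-1)\bar z'+O(\bar R+e^{-t}).
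\]
The first relation shows that $F$ decreases to $0$, so $F\ge0$. The second then shows that $\bar z$ is bounded below. By Jensen's inequality, $u^p\delta^{-a-p}=e^{pz}\delta^{-n}$ is not integrable at infinity.
\end{proof}

\begin{thm}\label{main}
Let $1<p<\infty$ and $a\in\R$. Let $\Omega$ be a bounded or exterior domain of class $C^1$ or, more generally, a vanishing Reifenberg flat domain. Then \eqref{ray} has a minimizer if and only if $H(\Omega)<\lambda_\infty(\Omega)$. In that case, with $\alpha$ as in Theorem~\ref{exist}, every positive minimizer satisfies
\[
C_\epsilon^{-1}\delta^{\alpha+\epsilon}\le u\le C_\epsilon\delta^{\alpha-\epsilon}\qquad\text{near }\partial\Omega,\text{ for each }\epsilon>0 .
\]
\end{thm}

\begin{proof}
Suppose that $H(\Omega)=\lambda_\infty(\Omega)$ and that $u$ is a minimizer. Replacing $u$ by $|u|$, we obtain a positive solution of \eqref{eq} with $\lambda=H(\Omega)$ and $\|u\|<\infty$. By Theorem~\ref{exist}, either $\lambda=|\kappa|^p$, or $\Omega$ is exterior and $\lambda=|\kappa_*|^p$.

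If $\lambda>0$, this contradicts Theorem~\ref{local} or Lemma~\ref{infty}. If $\lambda=0$, then $u$ is constant. In the first case $a+p=1$, and $\|u\|=\infty$ by Lemma~\ref{osc}(ii). In the second case $a+p=n$, and $\|u\|=\infty$ because $\delta^{-n}$ is not integrable at infinity. So there is no minimizer.

Existence and the upper bound were proved in Theorem~\ref{exist}. For the lower bound, let $\gamma>\alpha$, $\gamma\ne0$. By Lemma~\ref{weights}(i) and compactness, $\delta^{\tau-1}$ is integrable near $\partial\Omega$ for every $\tau>0$. Hence so is $\tilde\delta^{\gamma p}\delta^{-a-p}$. In view of \eqref{barrier}, Lemma~\ref{comp} applies to $v=c\tilde\delta^\gamma$ and $w=u$, with $s$ and $c$ small.
\end{proof}

\begin{corol}
Let $\kappa\ne0$, and let $\Omega$ be a bounded vanishing Reifenberg flat domain with $\mathcal H^{n-1}(\partial\Omega)=\infty$. Then $H(\Omega)<|\kappa|^p$, and \eqref{ray} has a minimizer.
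\end{corol}

\begin{proof}
Whenever \eqref{hardy} holds, equation \eqref{eq} has a positive solution in $\Omega$ \cite[Theorem~4.3]{PP}. So if $H(\Omega)=|\kappa|^p$, Theorem~\ref{local} and compactness give $\mathcal H^{n-1}(\partial\Omega)<\infty$. Now apply Theorem~\ref{exist}.
\end{proof}

\section{Sharpness of the results}\label{sec6}

In this section $n=p=2$ and $a=0$, and we identify $\R^2$ with $\mathbb C$. For $0<\gamma<\pi$ let $\Sigma_\gamma=\{re^{i\theta}:r>0,\ |\theta|<\gamma\}$. The distance function of this sector is $r\,d_\gamma(\theta)$, where $d_\gamma(\theta)=\sin\min\{\gamma-|\theta|,\pi/2\}$.

\begin{prop}\label{exC1}
There is a bounded $C^1$ domain with $H(\Omega)<1/4$ for which no positive minimizer satisfies $C^{-1}\delta^\alpha\le u\le C\delta^\alpha$ near $\partial\Omega$.
\end{prop}

\begin{proof}
In the boundary of the unit disc, replace the arc between $\xi_k=e^{i/k}$ and $\xi_{k+1}$ by its chord, for every $k\ge1$. For $k\ge2$ there is a ball $B(\xi_k,r_k)$ in which the resulting convex domain and its distance function agree with those of a sector of half-angle $\gamma_k<\pi/2$.

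Round off all the corners by small circular arcs. If the arcs are small enough, this agreement persists in annuli $r_ke^{-T_k}<|x-\xi_k|<r_k$ with $T_k\sin2\gamma_k\ge k$. The rounded domain is convex and has a unique supporting line at each boundary point, so it is of class $C^1$. Let $\Omega$ be obtained from it by removing a small closed disc centred at $0$. Since $H(\R^2\setminus\{0\})=0$, we have $H(\Omega)<1/4$ if this disc is small enough.

Let $u$ be a positive minimizer. Then $H(\Omega)=\alpha(1-\alpha)$ with $1/2<\alpha\le1$. Suppose that $w=u/\delta^\alpha$ lies between two positive constants. It satisfies
\[
\Div(\delta^{2\alpha}\nabla w)=-\alpha w\,\delta^{2\alpha-1}\Delta\delta .
\]
Use polar coordinates adapted to the $k$-th sector. In the annulus, $-\Delta\delta$ is $2\cos\gamma_k$ times arc length on $\{\theta=0\}$. There is no flux through the sides, because $\delta^{2\alpha}|\nabla w|\le C\delta^{2\alpha-1}$ by \eqref{grad}. Hence the function
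\[
f(t)=\int_{-\gamma_k}^{\gamma_k}w(e^t,\theta)\,d_{\gamma_k}(\theta)^{2\alpha}\,\mathrm{d}\theta,
\]
which is bounded uniformly in $k$, satisfies
\[
f''+2\alpha f'=2\alpha\cos\gamma_k\,(\sin\gamma_k)^{2\alpha-1}w(e^t,0)\ge c\sin2\gamma_k
\]
on an interval $(t_k,t_k+T_k)$. Test this with $\varphi((t-t_k)/T_k)$, for a fixed nonzero $0\le\varphi\in C_c^\infty(0,1)$. We get $T_k\sin2\gamma_k\le C$ for all $k$, a contradiction.
\end{proof}

The second example uses a mechanism familiar for Schr\"odinger operators: a slowly decaying repulsive tail can produce an eigenvalue at the threshold of the essential spectrum.

\begin{prop}\label{exLip}
There is a bounded Lipschitz domain, whose boundary consists of two $C^1$ arcs, such that $H(\Omega)=\lambda_\infty(\Omega)$ and \eqref{ray} has a minimizer.
\end{prop}

\begin{proof}
\emph{Step 1. A family of domains.} By \cite{Da} (see also \cite[Section~3.1]{B}), $\mu(\gamma):=H(\Sigma_\gamma)$ is the best constant in $\int f'^2\ge\mu\int f^2d_\gamma^{-2}$ on $C_c^\infty(-\gamma,\gamma)$. It equals $1/4$ for $\gamma\le\pi/2$, and $\mu(\gamma_2)<1/4$ for some $\gamma_2<\pi$. Rescaling the angle shows that $\mu$ is continuous.

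Let $\gamma_1<\gamma_2$ be the smallest angle with $\mu(\gamma_1)=\frac12(\frac14+\mu(\gamma_2))$. Take $c>0$ with $\mu(\gamma_1)+c\pi<1/4$. Let $\gamma_0$ minimize $\mu(\gamma)+c\gamma$ on $(0,\gamma_1]$, and put $\mu_0=\mu(\gamma_0)$. Then
\begin{equation}\label{mu}
\mu(\gamma_2)<\mu_0<1/4,\qquad\mu(\gamma)\ge\mu_0+c(\gamma_0-\gamma)\quad\text{for }\gamma\le\gamma_0 .
\end{equation}
For $0\le s\le1$ let $\Gamma_s(t)=\gamma_0t/(1+t)+sh(t)$, where $0\le h\in C_c^\infty(1,2)$ is chosen so that $\max\Gamma_1=\gamma_2$. For a small $\epsilon>0$ write $t=\epsilon\log(1/r)$, and define
\[
\Omega_s=\{re^{i\theta}:0<r<1,\ |\theta|<\Gamma_s(t)\}.
\]
The boundary consists of two $C^1$ arcs, which meet at $0$ and $1$ without cusps and are smooth elsewhere.

Blowing up at $0$ gives $\Sigma_{\gamma_0}$, so $\lambda_\infty(\Omega_s)\le\mu_0$. Suitable dilates of $\Omega_1$ converge to $\Sigma_{\gamma_2}$ as $\epsilon\to0$, so $H(\Omega_1)<\mu_0$ for small $\epsilon$. Rescaling the angle maps $\Omega_{s'}$ onto $\Omega_s$, with differential $I+O(|s-s'|)$. Hence $H(\Omega_s)$ is continuous in $s$.

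\emph{Step 2. An improved inequality.} Let $x=re^{i\theta}\in\Omega_0$ and $\gamma=\Gamma_0(t)$. Let $y$ be a nearest boundary point and $r'=|y|$, so that $r'\le2r$. The distance from $y$ to $\partial\Sigma_\gamma$ is at most
\[
C\epsilon(1+t)^{-2}\,r'|\log(r'/r)|\le2C\epsilon(1+t)^{-2}|x-y| .
\]
Hence $r\,d_\gamma(\theta)\le(1+2C\epsilon(1+t)^{-2})\delta(x)$. Apply the angular inequality on each circle and use \eqref{mu}. For $\epsilon$ small, which we now fix, we get
\[
\E(\varphi)\ge\int_{\Omega_0}\Big(\mu_0+\frac{c_1}{1+t}\Big)\frac{\varphi^2}{\delta^2}\dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega_0),
\]
with $c_1>0$.

Near $0$ and $1$, all the domains $\Omega_s$ coincide with $\Omega_0$. Elsewhere their boundaries are uniformly smooth. So, as in the proof of Theorem~\ref{exist}, the Hardy inequality with constant $\frac12(\mu_0+\frac14)$ holds there in a boundary layer of fixed width. A partition of unity with $\sum\chi_j^2=1$ therefore gives
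\begin{equation}\label{improved}
\E(\varphi)\ge\int_{\Omega_s}\Big(\mu_0+\frac{c_2}{1+t}\Big)\frac{\varphi^2}{\delta^2}\dx-C\int_{\Omega_s}\varphi^2\dx\qquad\text{for all }\varphi\in\widetilde W^{1,2}(\Omega_s),
\end{equation}
with $c_2,C>0$ independent of $s$. In particular, $\lambda_\infty(\Omega_s)=\mu_0$.

\emph{Step 3. The threshold domain.} Let $s_*<1$ be the largest $s$ with $H(\Omega_s)=\mu_0$, and put $\Omega=\Omega_{s_*}$. For $s>s_*$, Lemma~\ref{cc} gives a minimizer $u_s$ on $\Omega_s$ with $\|u_s\|=1$.

We use a weighted estimate in the manner of Agmon \cite{Ag}. Let $\phi=\min\{1+t,j\}$ with $j\ge1$, so that $|\nabla\phi|\le1/r\le1/\delta$. Testing the equation with $\phi^2u_s$ gives
\[
\E(\phi u_s)-H(\Omega_s)\|\phi u_s\|^2=\int u_s^2|\nabla\phi|^2\dx\le1 .
\]
The function $\delta(1+t)$ is bounded. So \eqref{improved}, applied to $\phi u_s$ with $j\to\infty$ and to $u_s$ itself, yields
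\[
\int(1+t)\frac{u_s^2}{\delta^2}\dx\le C,\qquad\int\frac1{1+t}\,\frac{u_s^2}{\delta^2}\dx\le C\int u_s^2\dx .
\]
By the Cauchy--Schwarz inequality, $\int u_s^2\dx\ge C^{-2}$.

Transplant $u_s$ to $\Omega$ and let $s\downarrow s_*$. We obtain a bounded minimizing sequence in $W_0^{1,2}(\Omega)$. By Rellich's theorem, a subsequence has a nonzero weak limit $u$. The quadratic form $\E-\mu_0\|\cdot\|^2$ is continuous and non-negative, hence weakly lower semicontinuous. It therefore vanishes at $u$, and $u$ is a minimizer.
\end{proof}

\end{document}
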